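\documentclass[pre,amsmath,amssymb]{revtex4}

\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Rotobreathers above the phonon spectrum in a chain of coupled elastic rotators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact time-periodic rotobreathers are constructed in an infinite chain of particles of mass $M$, held by elastic rods of stiffness $k$ and coupled by elastic bonds of stiffness $K$. Earlier work on this chain concluded that rotobreathers need a gap in the phonon spectrum and that their rotation frequency cannot exceed the optical band. It is proved that neither restriction holds in general. The fundamental frequency of every rotobreather is below $\sqrt{(k+4K)/M}$, a value strictly above the optical band. For stiff rods this bound is sharp: there are infinitely many exponentially localized multi-site rotobreathers whose rotation frequencies lie above the phonon spectrum and converge to the bound. The estimates are explicit and cover the parameters at which the chain with stretched bonds was simulated. For soft rods, when the spectrum has no gap, a rotobreather with a single rotating particle is shown to exist above the spectrum. All results are obtained analytically.
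\end{abstract}

\maketitle

\section{Introduction}

Nonlinear lattices can keep energy on a few sites for an unlimited time in the form of discrete breathers~\cite{ST,FW}. If the particles have angular degrees of freedom, the lattice can also support rotobreathers, in which finitely many particles rotate while the others vibrate~\cite{TP,Aubry}. Such modes have been observed in Josephson junction ladders~\cite{Trias,Binder}.

Existence of breathers and rotobreathers at weak coupling follows by continuation from the anti-continuum limit~\cite{MA,Aubry}. Breathers have also been obtained by variational methods~\cite{AKK}, by center manifold reduction~\cite{James}, by continuation from infinite amplitude~\cite{JP}, and with computer assistance~\cite{AK}. Schauder's fixed point theorem was applied to breathers in the work~\cite{HK}.

Rotobreathers in a chain of beads sliding on rigid rings were studied in~\cite{Rings}. Savin, Sunagatova, and Dmitriev~\cite{SSD} introduced a chain of rotators of finite radial stiffness and found long-lived rotobreathers numerically. From these simulations and from the dynamics of an uncoupled rotator, they concluded that the rotation frequency cannot be above the optical band, so that a gap in the phonon spectrum is necessary. They left the construction of exact solutions open. The effect of internal degrees of freedom on the admissible rotation frequencies was later examined for other rotator models~\cite{EPL,Coronene}. We are not aware of exact rotobreathers or of a proved frequency bound for the coupled chain of Ref.~\cite{SSD}.

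Here we find the upper limit of the rotobreather frequency in that chain and show that it lies above the optical band. The reason is that a stretched bond is stiffer with respect to transverse displacements than a bond in the ground state. Exact rotobreathers above the phonon spectrum are constructed both for stiff rods and for rods so soft that there is no gap. They cannot be obtained by continuing a vibration-free uncoupled rotator at fixed frequency, because such a rotator never turns this fast.

The model is described in Sec.~\ref{Model} and its phonon spectra are recalled in Sec.~\ref{Disp}. The results are stated and proved in Sec.~\ref{Roto}, and Sec.~\ref{Concl} concludes the work.

\section{Chain of elastic rotators}
\label{Model}

The particles move in parallel planes a distance $a$ apart. Each is tied to the common axis by a rod of equilibrium length $r_0>0$ and to its two neighbors by bonds of equilibrium length $R_0>0$~\cite{SSD}. The position of the $n$-th particle in its plane is written as $w_n=r_ne^{i\phi_n}$. The Hamiltonian is
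\begin{equation}
H=\sum_n\Big[\frac M2|\dot w_n|^2+\frac k2(|w_n|-r_0)^2+\frac K2(R_n-R_0)^2\Big],\qquad R_n=\sqrt{a^2+|w_{n+1}-w_n|^2}.
\end{equation}
We use units in which $M=K=a=1$, and denote $\kappa=kr_0$ and $\hat w=w/|w|$. The equations of motion read
\begin{gather}
\ddot w_n+kw_n-\kappa\hat w_n=F(w_{n+1}-w_n)-F(w_n-w_{n-1}),\label{EqMo}\\
F(d)=d-R_0G(d),\qquad G(d)=\frac{d}{\sqrt{1+|d|^2}}.
\end{gather}

Complex numbers are also regarded as plane vectors with the product $u\cdot v=\re\bar uv$. The maps $F$ and $G$ commute with rotations. Their Jacobian matrices are symmetric, and $0\le DG(d)\le1/|d|$. With $s=|d|$ and $R=\sqrt{1+s^2}$, the eigenvalues of $DF(d)$ along and across $d$ are
\begin{equation}
F'(s)=1-\frac{R_0}{R^3}\quad\mbox{and}\quad \frac{F(s)}s=1-\frac{R_0}R\le F'(s).\label{DF}
\end{equation}

For a motion of period $2\pi/\Omega$ we put $\tau=\Omega t$. A prime on a function of $\tau$ means $d/d\tau$, the average over $\tau$ is $\langle u\rangle$, and $\|u\|^2=\langle|u|^2\rangle$. Fourier coefficients are defined by $u=\sum_ju^{(j)}e^{ij\tau}$. If $\langle u\rangle=0$, the Parseval identity and the Cauchy--Schwarz inequality give
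\begin{equation}
\|u\|\le\|u'\|,\qquad \max|u|\le\frac{\pi}{\sqrt3}\|u'\|.\label{Wirt}
\end{equation}
A function is called reversible if $u(-\tau)=\overline{u(\tau)}$, that is, if all $u^{(j)}$ are real.

\section{Ground states and dispersion relations}
\label{Disp}

Two regimes with well-defined ground states $w_n=g_n$ were analyzed in~\cite{SSD}. In regime I, $R_0\le1$, one has $g_n=r_0$ and the bond length is $L=1$. In regime III, $R_0\ge\sqrt{1+4r_0^2}$, one has $g_n=\pm(-1)^nr$ and $L=\sqrt{1+4r^2}$. Here $k(r-r_0)=4r(R_0/L-1)$, so that $r=r_0+O(1/k)$ for stiff rods.

With $\gamma=1-R_0/L^3$, the optical branch is $\omega_r^2=k+4\gamma\sin^2(q/2)$ in regime I and $\omega_r^2=k+4\gamma\cos^2(q/2)$ in regime III. The acoustic branch is $\omega_\phi^2=4|1-R_0/L|\sin^2(q/2)$. The top of the optical band is therefore given by
\begin{equation}
(\omega_r^{\max})^2=k+4\max\Big(0,1-\frac{R_0}{L^3}\Big)<k+4.\label{Top}
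\end{equation}

Regime I was simulated in~\cite{SSD} with $k=20$ and
\begin{equation}
r_0=0.5,\qquad R_0=0.8.\label{Geom}
\end{equation}
For this geometry the bands are $0\le\omega_\phi^2\le0.8$ and $k\le\omega_r^2\le k+0.8$. There is no gap for $k\le0.8$.

\section{Rotobreathers}
\label{Roto}

By a rotobreather of frequency $\Omega$ we mean a solution of Eq.~(\ref{EqMo}) of period $2\pi/\Omega$ with three properties. No particle ever touches the axis. The sum $\sum_n\langle|w_n-g_n|^2+|\dot w_n|^2\rangle$ is finite for some ground state $g_n$. At least one particle winds around the axis. In all solutions constructed below, each rotating particle makes one turn per period, so $\Omega$ is also its rotation frequency.

The following three statements will be proved.

(i) {\it For all model parameters, every rotobreather has $\Omega^2<k+4$.}

(ii) {\it For the geometry of Eq.~(\ref{Geom}), every $k\ge20$, and every integer $m\ge3$, there is an exponentially localized rotobreather with exactly $2m+1$ rotating particles. Its frequency is above the phonon spectrum and satisfies}
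\begin{equation}
k+4\cos^2\frac{\pi}{2m}<\Omega^2<k+4\cos^2\frac{\pi}{2m+2}.\label{Main}
\end{equation}
{\it The same is true for any geometry in regime I or III, for all $k\ge k_0$ and $m\ge m_0$, where $k_0$ and $m_0$ depend only on $r_0$ and $R_0$. In each of these chains the supremum of the rotobreather frequencies is thus exactly $\sqrt{k+4}$.}

(iii) {\it For the geometry of Eq.~(\ref{Geom}) and every sufficiently small $k>0$, there is a rotobreather with exactly one rotating particle and $1.43<\Omega^2<1.47$. The phonon spectrum then has no gap and lies entirely below $\Omega$.}

They are proved in Secs.~\ref{Bound}, \ref{Stiff}, and \ref{Soft}, respectively. Decimal constants in inequalities are rounded in the safe direction.

\subsection{Upper bound for the frequency}
\label{Bound}

The argument is in the spirit of Yorke's bound on periods in terms of a Lipschitz constant~\cite{Yorke}. Differentiate Eq.~(\ref{EqMo}) with respect to $t$, multiply by $\dot w_n$, average over the period, and sum over $n$. The Jacobian of $w\mapsto\hat w$ is nonnegative. Summation by parts is allowed because $DF$ is bounded. With $d_n=w_{n+1}-w_n$, one obtains
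\begin{equation}
\sum_n\|\ddot w_n\|^2\le k\sum_n\|\dot w_n\|^2+\sum_n\langle\dot d_n\cdot DF(d_n)\dot d_n\rangle .
\end{equation}
By Eq.~(\ref{Wirt}), the left-hand side is at least $\Omega^2\sum_n\|\dot w_n\|^2$. Also, $\sum_n\|\dot d_n\|^2\le4\sum_n\|\dot w_n\|^2$. Equation~(\ref{DF}) now gives
\begin{equation}
\Omega^2\le k+4\max\Big(0,1-\frac{R_0}{R_{\max}^3}\Big)<k+4,\label{Ceil}
\end{equation}
where $R_{\max}<\infty$ is the supremum of the bond lengths during the motion. This proves (i).

Comparison with Eq.~(\ref{Top}) shows that the optical band would be the limit if the bonds were never longer than in the ground state. The next two subsections show that stretching of the bonds does allow faster rotation.

\subsection{Stiff rods}
\label{Stiff}

The rotobreather will consist of three parts. In the core, $|n|<m$, neighboring particles rotate in antiphase on large orbits. The two edge particles, $n=\pm m$, rotate very close to the axis. There a compressed rod pushes with a force of almost constant magnitude $\kappa$, which balances the pull of the core. The tails, $|n|>m$, are attached to almost motionless edge particles and only vibrate weakly. The core is a lattice analog of the compact Q-balls of the signum-Gordon model~\cite{AL}, whose potential also contains a term proportional to $|w|$.

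We use Schauder's theorem: a continuous map of a nonempty closed convex subset of a Banach space into a compact part of that subset has a fixed point. Images under the map are marked by an asterisk.

\subsubsection{Equations in the rotating frame}

Let us look for a reversible solution with $w_{-n}=w_n$ in the form
\begin{equation}
w_n=(-1)^{m-n}e^{i\tau}z_n(\tau)\quad(|n|\le m),\qquad w_n=g_n+v_n(\tau)\quad(n>m).
\end{equation}
In regime III the ground state with $g_{m+1}=-r$ is taken. Denote
\begin{equation}
\lambda=\Omega^2-k=2+2\cos q,\quad f=F(w_{m+1}-w_m),\quad f_0=F(g_{m+1}),\quad P=\kappa+2R_0,\quad \eta=\frac{f_0}{\Omega^2}.
\end{equation}
It is assumed that
\begin{equation}
m\ge3,\quad k\ge20,\quad\kappa\ge10,\quad R_0\le0.08\kappa,\quad0<f_0\le\kappa/70.\label{Hyp}
\end{equation}
For the geometry of Eq.~(\ref{Geom}), $f_0=0.1422\ldots<1/7$, and these conditions hold for all $k\ge20$. For any other geometry in regime I or III they hold for large $k$, because $f_0\to|F(r_0)|>0$.

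In the core and at the edge, Eq.~(\ref{EqMo}) becomes
\begin{align}
\Omega^2(z_n''+2iz_n')-(Jz)_n&=N_n-\chi_nz_m,\qquad|n|<m,\label{Core}\\
\Omega^2(z_m''+2iz_m')&=N_m-z_{m-1},\label{Edge}
\end{align}
where
\begin{align}
N_n&=\kappa\hat z_n+R_0G(z_n+z_{n+1})+R_0G(z_n+z_{n-1}),\qquad|n|<m,\\
N_m&=\kappa\hat z_m+(\lambda-1)z_m+R_0G(z_m+z_{m-1})+e^{-i\tau}f.
\end{align}
Here $\chi_n=1$ for $|n|=m-1$ and $\chi_n=0$ otherwise. The tridiagonal matrix $J$ acts on the core sites only. It has $2\cos q$ on the diagonal and $-1$ next to it.

Write $z_n=\rho_n+u_n$ with $\langle u_n\rangle=0$, and prescribe $\rho_{\pm m}=2.5\eta$. The averages of Eqs.~(\ref{Core}) and (\ref{Edge}) are satisfied if, for some even real vector $(p_n)_{|n|\le m}$,
\begin{equation}
(J\rho)_n=-p_n\quad(|n|<m),\qquad\rho_{m-1}=p_m,\label{Mean}
\end{equation}
and $p=p^*$, where
\begin{equation}
p_n^*=\langle N_n\rangle-\chi_n\rho_m.\label{pstar}
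\end{equation}

\subsubsection{Frequency and mean radii}

Take any even vector $p$ with
\begin{equation}
0.6P\le p_m\le1.01P,\qquad\sum_{|n|<m}|p_n-P|\le0.01P.\label{Setp}
\end{equation}
The function $\Phi(q)=\sum_{|n|\le m}p_n\cos nq$ decreases strictly on $[0,\pi/m]$. The sum $\sum_{|n|\le m}\cos nq$ equals $1$ at $q=\pi/(m+1)$ and $-1$ at $q=\pi/m$. Since $\sum_{|n|\le m}|p_n-P|\le0.81P$, the function $\Phi$ has a unique zero
\begin{equation}
\frac{\pi}{m+1}<q<\frac\pi m,\label{qq}
\end{equation}
which depends continuously on $p$. This zero defines the frequency and gives Eq.~(\ref{Main}). In particular, $3<\lambda<4$, $\Omega^2>23$, and $\eta\le P/1610$.

The mean radii in the core are defined by
\begin{equation}
\rho_n=\sum_{l=n+1}^mp_l\,\frac{\sin(l-n)q}{\sin q}.\label{rho}
\end{equation}
The right-hand side vanishes at $n=m$, equals $p_m$ at $n=m-1$, and satisfies $\rho_{n+1}+\rho_{n-1}-2\rho_n\cos q=p_n$. It is even, because $\rho_n-\rho_{-n}=-\Phi(q)\sin nq/\sin q=0$. Thus Eq.~(\ref{Mean}) holds.

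For $n\ge0$ all terms in Eq.~(\ref{rho}) are positive, and $\sin lq\ge\sin q$ for $1\le l\le m-1$. Hence $\rho_{m-1}\ge0.6P$ and $\rho_{m-l}\ge0.99(l-1)P$ for $2\le l\le m$. With $V_n=p_n/\rho_n$, it follows that in the core
\begin{equation}
\rho_n\ge0.6P,\qquad\sum_{|n|<m}\rho_n^{-2}\le\frac9{P^2},\qquad V_n^{1/2}\le1.3,\qquad V_{m-1}^{-1/2}\le1.011.\label{rhob}
\end{equation}

For even vectors on the core we use the norms $|b|^2=\frac12\sum_{|n|<m}|b_n|^2$ and $|b|_\pm=|V^{\pm1/2}b|$, where $V={\rm diag}(V_n)$. Note that $|\chi|=1$. Put $\vartheta=\kappa/(2P)$, so that $1/2.32\le\vartheta\le1/2$. The estimate that makes the construction uniform in $m$ is
\begin{equation}
|(J+\vartheta V)^{-1}b|_+\le\vartheta^{-1}|b|_-.\label{Key}
\end{equation}
To prove it, note that the eigenvalues of $J$ on even vectors are $2\cos q-2\cos[(2l-1)\pi/(2m)]$, $l=1,\dots,m$. By Eq.~(\ref{qq}), exactly one of them is negative. By Sylvester's law of inertia, the same is true of $S=V^{-1/2}JV^{-1/2}$. The negative eigenvalue of $S$ equals $-1$, because $J\rho=-V\rho$. All eigenvalues of $S+\vartheta$ therefore have modulus at least $\vartheta$, which is Eq.~(\ref{Key}).

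\subsubsection{Admissible oscillations}

In the core we allow continuous reversible functions $u_n=u_{-n}$ of zero mean such that
\begin{equation}
\sum_{j\ne0}|u^{(j)}|_+\le3\eta.\label{Setu}
\end{equation}
Then $|u(\tau)|_+\le3\eta$ for all $\tau$. Since $p_n\rho_n\ge0.594P^2$,
\begin{equation}
\sum_{|n|<m}\frac{|u_n|^2}{\rho_n^2}\le\frac{18\eta^2}{0.594P^2}<1.2\times10^{-5},\qquad|u_n|\le0.0035\rho_n,\qquad|u_{m-1}|\le3.04\eta.\label{ub}
\end{equation}

At the edge we put $z_m=\eta Z$, $\ell=\kappa/f_0\ge70$, $\beta=3/\ell$, and
\begin{equation}
Z=Z_0+\epsilon,\qquad Z_0=(2.5-\cos\tau)(1+i\beta\sin\tau),\qquad\langle\epsilon\rangle=0,\qquad\|\epsilon'\|\le0.8,\label{Sete}
\end{equation}
with reversible $\epsilon$. One has $|Z_0|\le3.504$ and $\|\im Z_0\|\le0.08$, and Eq.~(\ref{Wirt}) gives $|\epsilon|\le1.452$. It follows that
\begin{equation}
\re Z>0.04,\quad|Z|\le4.96,\quad\|Z\|\le2.93,\quad|u_m|\le2.5\eta,\quad\|u_m\|\le1.52\eta,\quad|u_m^{(-2)}|\le0.411\eta.\label{Zb}
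\end{equation}
The last bound uses $Z_0^{(-2)}=\beta/4$ and $|\epsilon^{(-2)}|\le0.4$. Since $\re z_n>0$ for $|n|\le m$, each of these $2m+1$ particles avoids the axis and makes one turn per period.

\subsubsection{Tails}

We need a convex set of tails which is mapped into itself and on which
\begin{equation}
\|f-f_0\|\le0.13f_0.\label{fb}
\end{equation}
Write $v_n=\xi_n+i\zeta_n$, with $\xi_n$ even and $\zeta_n$ odd in $\tau$. Let $D_m=f-f_0$, and $D_n=F(w_{n+1}-w_n)-F(g_{n+1}-g_n)$ for $n>m$. With the constant $c_0=F(g_{m+1}-g_m)-f_0$, the equations for $n>m$ are
\begin{align}
\Omega^2\xi_n''+k\xi_n&=c_0\delta_{n,m+1}+\kappa\,\re(\hat w_n-\hat g_n)+\re(D_n-D_{n-1}),\label{xi}\\
\Omega^2\zeta_n''&=(\kappa/|w_n|-k)\zeta_n+\im(D_n-D_{n-1}).\label{zeta}
\end{align}

First consider the geometry of Eq.~(\ref{Geom}). Here $\eta\le0.0062$, $k\eta\le0.1423$, and $|c_0|/k=f_0/k\le1.2\eta$. Put $\eta_n=2^{m+1-n}\eta$ and take the set
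\begin{equation}
|\xi_n|\le3.2\eta_n,\qquad|\zeta_n|\le0.5\eta_n.\label{Setv}
\end{equation}
On this set $|v_n|\le3.24\eta_n$ and $\re w_n\ge0.48$. The argument of $F$ has modulus at most $0.551$ on the bond $(m,m+1)$ and at most $0.031$ on the following bonds. By Eq.~(\ref{DF}), the corresponding Lipschitz constants are below $0.47$ and $0.21$. Therefore
\begin{equation}
\|D_m\|\le0.47(2.93+3.24)\eta\le2.9\eta,\qquad|D_n|\le1.03\eta_n,\qquad\|D_n-D_{n-1}\|\le4\eta_n\quad(n>m).
\end{equation}
The first inequality implies Eq.~(\ref{fb}), as $f_0>23\eta$. The rod term in Eq.~(\ref{xi}) is at most $\kappa\zeta_n^2/(2\cdot0.48^2)\le0.04\eta_n$ in modulus. The rod term in Eq.~(\ref{zeta}) is at most $k|v_n||\zeta_n|/0.48\le0.5\eta_n$.

Define $\xi_n^*$ and $\zeta_n^*$ as the even and odd periodic solutions of Eqs.~(\ref{xi}) and (\ref{zeta}) with the right-hand sides given. One has
\begin{equation}
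\sum_j(k-j^2\Omega^2)^{-2}\le\frac1{400}+\frac29+0.001<0.48^2,\qquad\sum_{j\ne0}(j\Omega)^{-4}<0.07^2 .
\end{equation}
The Cauchy--Schwarz inequality gives $|\xi_n^*|\le(1.2+0.48\cdot4.04)\eta_n<3.2\eta_n$ and $|\zeta_n^*|\le0.07\cdot4.5\eta_n<0.5\eta_n$. Thus Eq.~(\ref{Setv}) is preserved.

Now consider any geometry in regime I or III with large $k$. The constants in the rest of this subsection depend only on $r_0$ and $R_0$. Let $\Gamma$ be the bounded tridiagonal operator with the quadratic form
\begin{equation}
F'(g_{m+1})\xi_{m+1}^2+\gamma\sum_{n>m}(\xi_{n+1}-\xi_n)^2 .
\end{equation}
Both coefficients are bounded above by a constant less than $1$, so $\Gamma\le4-2\nu$ for some $\nu>0$. Choose $m_0\ge3$ so that $\lambda>4-\nu$ for $m\ge m_0$. For large $k$ this places $\Omega$ above the phonon spectrum. The inverse of $k+\Gamma-j^2\Omega^2$ has norm at most $C$ for $j=\pm1$, and at most $C/[k(1+j^2)]$ otherwise. These bounds persist in $\ell^2$ with a weight $e^{\sigma(n-m)}$ for small fixed $\sigma>0$, because conjugation by the weight changes $\Gamma$ by $O(\sigma)$.

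Let $\|\cdot\|_\sigma$ be the supremum over $\tau$ of this weighted norm, and replace Eq.~(\ref{Setv}) by
\begin{equation}
\|\xi\|_\sigma\le k^{-3/4},\qquad\|\zeta\|_\sigma\le k^{-3/2}.\label{Setv2}
\end{equation}
Add $\Gamma\xi$ to both sides of Eq.~(\ref{xi}), which cancels the terms linear in $v$ on the right, and define $\xi^*$ and $\zeta^*$ as before. The constant $c_0$ contributes $O(k^{-1})$ to $\xi^*$. The remaining terms on the right are $O(\max|w_m|+\|v\|_\sigma^2+k\|\zeta\|_\sigma^2)=O(k^{-1})$. The right-hand side of Eq.~(\ref{zeta}) is $O(k^{-3/4})$. Hence $\|\xi^*\|_\sigma=O(k^{-1})$ and $\|\zeta^*\|_\sigma=O(k^{-7/4})$, while $f-f_0=O(k^{-3/4})$. For $k\ge k_0$, Eq.~(\ref{Setv2}) is preserved, Eq.~(\ref{fb}) holds, and $|v_n|<|g_n|$.

\subsubsection{Core}

Let $B_n=R_0[G(z_n+z_{n+1})-G(\rho_n+\rho_{n+1})]$. The oscillating part of Eq.~(\ref{Core}) is
\begin{equation}
-[\Omega^2j(j+2)+J]\,u^{(j)}=E^{(j)},\qquad j\ne0,\label{CoreF}
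\end{equation}
where
\begin{equation}
E=\vartheta V(u-\bar u)+e-\chi u_m,\qquad e_n=\kappa(\hat z_n-1)-\vartheta V_n(u_n-\bar u_n)+B_n+B_{n-1}.
\end{equation}

Let us estimate the remainder $e$. Under Eq.~(\ref{ub}), $|\hat z_n-1-i\,\im u_n/\rho_n|\le|u_n|^2/\rho_n^2$. Also, $|\kappa/\rho_n-2\vartheta V_n|=\kappa V_n|p_n^{-1}-P^{-1}|\le0.0102V_n$. So the first two terms of $e_n$ together are at most $0.014V_n|u_n|$ in modulus. For the bonds, Eqs.~(\ref{ub}) and (\ref{Zb}) and the bound on $DG$ give
\begin{equation}
|B_n|\le\frac{R_0}{0.99}\,\frac{|u_n|+|u_{n+1}|}{\rho_n+\rho_{n+1}}.
\end{equation}
Separate the terms with $u_{\pm m}$, and for the rest use $(|u_n|+|u_{n+1}|)^2/(\rho_n+\rho_{n+1})\le|u_n|^2/\rho_n+|u_{n+1}|^2/\rho_{n+1}$. Since $R_0\le0.069P$, the contribution of $B_n+B_{n-1}$ to $|e|_-$ is at most
\begin{equation}
\frac{2R_0}{0.99^2P}|u|_++\frac{R_0|u_m|}{0.99\sqrt{p_{m-1}\rho_{m-1}}}\le0.141|u|_++0.091|u_m|.
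\end{equation}
For the root mean squares over $\tau$ this yields
\begin{equation}
\|e\|_-\le(0.155\cdot3+0.091\cdot1.52)\eta\le0.61\eta,\qquad\|E\|\le[1.3(3+0.61)+1.52]\eta\le6.3\eta.
\end{equation}

For $j\ne0,-2$, define $u^{*(j)}$ by Eq.~(\ref{CoreF}) with $E$ given. The spectrum of $J$ lies in $(-1,\lambda)$. The eigenvalues of the matrix in Eq.~(\ref{CoreF}) thus have modulus at least $20$ for $j=-1$, and at least $22j(j+2)$ for the other $j$. Using $\sum_{j\ge1}[j(j+2)]^{-2}<0.135$, one finds
\begin{equation}
\sum_{j\ne0,-2}|u^{*(j)}|_+\le1.3\Big(\frac1{20^2}+\frac{0.27}{22^2}\Big)^{1/2}6.3\eta\le0.46\eta,\qquad|u^{*(2)}|_+\le0.05\eta.
\end{equation}

The harmonic $j=-2$ describes rotation with the same frequency in the opposite direction, and it is nearly resonant. Since $\bar u^{(-2)}=u^{(2)}$, its equation can be rearranged to define $u^{*(-2)}$ by
\begin{equation}
(J+\vartheta V)u^{*(-2)}=\vartheta Vu^{*(2)}-e^{(-2)}+\chi u_m^{(-2)}.
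\end{equation}
Equation~(\ref{Key}) gives $|u^{*(-2)}|_+\le[0.05+2.32(0.61+1.011\cdot0.411)]\eta\le2.43\eta$. As $2.43+0.46<3$, Eq.~(\ref{Setu}) is preserved.

\subsubsection{Edge particles}

Let $\equiv$ denote equality up to a constant, and put $\mu=(\lambda-1)/\Omega^2$, so that $2/\Omega^2<\mu\le1/8$. After division by $f_0$, the oscillating part of Eq.~(\ref{Edge}) is
\begin{equation}
Z''+2iZ'-\mu Z-\ell\hat Z-e^{-i\tau}\equiv h_1+h_2,\qquad h_1=e^{-i\tau}\frac{f-f_0}{f_0},\qquad h_2=\frac{B_{m-1}-u_{m-1}}{f_0}.\label{EdgeZ}
\end{equation}
By Eq.~(\ref{fb}), $\|h_1\|\le0.13$. Further, $B_{m-1}$ is obtained from $u_{m-1}+u_m$ by a symmetric matrix with eigenvalues between $0$ and $R_0/(0.99\rho_{m-1})<0.12$. Hence $\|h_2\|\le(3.04+0.12\cdot1.52)/\Omega^2\le3.3/\Omega^2$.

For $Z=Z_0$, the left-hand side of Eq.~(\ref{EdgeZ}) equals, up to a constant,
\begin{equation}
h_0=(\mu-5\beta)\cos\tau+2\beta\cos2\tau-2.5i\beta(1+\mu)\sin\tau+i\beta\Big(2+\frac\mu2\Big)\sin2\tau-\ell(\hat Z_0-1-i\beta\sin\tau).
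\end{equation}
The four trigonometric terms are orthogonal, with amplitudes at most $0.215$, $0.086$, $0.121$, and $0.089$. Their sum has norm below $0.2$. The last term has modulus at most $\frac12\ell\beta^2\sin^2\tau$ and norm below $0.04$. Thus $\|h_0\|\le0.24$.

Define $\tilde\epsilon$ as the periodic function of zero mean with
\begin{equation}
\tilde\epsilon''\equiv-2i\epsilon'+\mu\epsilon+\ell(\hat Z-\hat Z_0)+h_1+h_2-h_0,\label{etilde}
\end{equation}
so that Eq.~(\ref{EdgeZ}) means $\tilde\epsilon=\epsilon$. Put $\epsilon^*=\tilde\epsilon/\max(1,\|\tilde\epsilon'\|/0.8)$. Then Eq.~(\ref{Sete}) is preserved, but it must be shown that no rescaling occurs at a fixed point. If it did, one would have $\|\epsilon'\|=0.8$ and $\langle\tilde\epsilon'\cdot\epsilon'\rangle>0.64$. We show that this is impossible.

Write $\epsilon=x+iy$ and $y_\perp=y-\beta x\sin\tau$, and let $\theta$ be the angle between $Z$ and $Z_0$. Then $y_\perp^2\le(1+\beta^2)|Z|^2\sin^2\theta$, and
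\begin{equation}
(\hat Z-\hat Z_0)\cdot\epsilon=(|Z|+|Z_0|)(1-\cos\theta)\ge\frac{|Z|+|Z_0|}{2(1+\beta^2)|Z|^2}\,y_\perp^2\ge0.17y_\perp^2.
\end{equation}
Indeed, on the region $|Z_0|\le3.51$, $|Z|\le|Z_0|+1.46$, the fraction is smallest at $|Z_0|=3.51$, $|Z|=4.97$. The Coriolis term is
\begin{equation}
\langle2i\epsilon'\cdot\epsilon\rangle=4\langle x'y\rangle=4\langle x'y_\perp\rangle-2\beta\langle x^2\cos\tau\rangle.
\end{equation}
Multiply Eq.~(\ref{etilde}) by $-\epsilon$ and average. Use $0.17\ell\ge11.9$, $4x'y_\perp-11.9y_\perp^2\le4x'^2/11.9$, and $3.3s-2s^2\le3.3^2/8$. The result is
\begin{align}
\langle\tilde\epsilon'\cdot\epsilon'\rangle&\le\Big(\frac4{11.9}+2\beta\Big)\|\epsilon'\|^2+(0.24+0.13)\|\epsilon\|+\frac{3.3\|\epsilon\|-2\|\epsilon\|^2}{\Omega^2}\nonumber\\
&\le0.43\cdot0.64+0.37\cdot0.8+0.06<0.64,
\end{align}
as required.

\subsubsection{Mean forces and the fixed point}

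It remains to check that $p^*$, given by Eq.~(\ref{pstar}), satisfies Eq.~(\ref{Setp}). All averages are real by reversibility. For $\re s>0$,
\begin{equation}
0\le1-\re\hat s\le\frac{(\im s)^2}{2(\re s)^2},\qquad0\le1-\re G(s)\le\frac{1+(\im s)^2}{2(\re s)^2}.
\end{equation}
By Eqs.~(\ref{ub}) and (\ref{Zb}), the terms with $\im s$ contribute less than $10^{-4}P$ to the sum over the core. Both bonds at a core site $n$ have $\re s\ge0.99\rho_n$. With Eq.~(\ref{rhob}) and $P\ge10$,
\begin{equation}
\sum_{|n|<m}|p_n^*-P|\le10^{-4}P+\frac{9R_0}{0.99^2P^2}+5\eta\le(0.0001+0.0064+0.0032)P<0.01P.
\end{equation}

At the edge, $|\im\hat Z|\le|Z-\re Z_0|/\re Z_0$, where $\re Z_0\ge1.5$ and $\|Z-\re Z_0\|\le0.88$. Since $\re Z>0$, this gives $\langle\hat Z\rangle\ge1-(0.88/1.5)^2>0.655$. The average of $G(z_m+z_{m-1})$ is between $0.9$ and $1$. Moreover, $|\langle e^{-i\tau}f\rangle|\le0.13f_0<0.002\kappa$ and $0<(\lambda-1)\rho_m<0.005P$. Consequently,
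\begin{equation}
0.6P\le0.65\kappa+0.9R_0\le p_m^*\le1.01P.
\end{equation}

The map $(p,u,\epsilon,v)\mapsto(p^*,u^*,\epsilon^*,v^*)$ therefore preserves all the imposed bounds. The bounds (\ref{Setu}) and (\ref{Setv}) depend on $p$ through continuous positive factors. We remove this dependence by taking $V^{1/2}u/\eta$ and, in the case of Eq.~(\ref{Setv}), $v/\eta$ as the unknowns, with the images scaled by the same factors. The domain is then a fixed closed convex set in the norm of uniform convergence in $n$ and $\tau$.

The map is continuous, because no particle approaches the axis and the tails decay at a uniform exponential rate. For $\epsilon^*$, continuity is seen after integrating Eq.~(\ref{etilde}) once. The image is relatively compact, because it has uniformly decaying tails and, at each site, a $\tau$-derivative bounded in the mean square.

Schauder's theorem gives a fixed point. It satisfies both the averaged and the oscillating parts of Eqs.~(\ref{Core}) and (\ref{Edge}), as well as Eqs.~(\ref{xi}) and (\ref{zeta}). It is thus a smooth solution of Eq.~(\ref{EqMo}). Exactly the particles with $|n|\le m$ rotate, and Eq.~(\ref{Main}) holds. This proves (ii).

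\subsection{Soft rods}
\label{Soft}

Here the geometry is that of Eq.~(\ref{Geom}). We first construct a circularly polarized breather of the chain without rods. Its profile is of the Sievers--Takeno type~\cite{ST}, and for circular polarization the rotating wave ansatz is exact. The center of the orbits is placed at distance $r_0$ from the axis, so that only the largest orbit encloses the axis. The solution is then continued to $k>0$.

In this subsection $|b|$ is the usual $\ell^2(\mathbb Z)$ norm of a sequence, $\|v\|^2=\langle|v|^2\rangle$, and $(\nabla b)_n=b_{n+1}-b_n$.

\subsubsection{Chain without rods}

Let $w_n^0=r_0+\psi_ne^{i\tau}$, where $\psi_n=(-1)^n\rho_n$ and $\rho_{-n}=\rho_n$. Put $s_n=\rho_n+\rho_{n+1}$ and $F_n=F(s_n)$. For $k=0$, Eq.~(\ref{EqMo}) reduces to
\begin{equation}
\Omega^2\rho_n=F_n+F_{n-1}.\label{rho0}
\end{equation}
With $s_0=s_{-1}=1$, it is enough to solve
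\begin{equation}
\Omega^2=3F_0+F_1,\qquad s_n=\frac{F_{n-1}+2F_n+F_{n+1}}{3F_0+F_1}\quad(n\ge1),\label{smap}
\end{equation}
and then to define $\rho_n$ by Eq.~(\ref{rho0}). Consider the compact convex set
\begin{equation}
0.48\le s_1\le0.55,\qquad0\le s_2\le0.17,\qquad0\le s_n\le0.04\cdot4^{3-n}\quad(n\ge3).
\end{equation}
To within $10^{-4}$, $F(1)=0.4343$, $F(0.55)=0.1645$, $F(0.48)=0.1338$, and $F(0.17)=0.0359$. Also, $F(s)\le0.201s$ for $0\le s\le0.04$. Hence $1.43<\Omega^2<1.47$ on this set.

Denote the fractions in Eq.~(\ref{smap}) by $s_n^*$. The functions $s_1^*$ and $s_2^*$ increase in each of their variables. Their values at the corners of the set give $0.488\le s_1^*\le0.545$ and $s_2^*\le0.167$. Further, $s_3^*\le0.038$. For $n\ge4$ the upper bound on $s_n$ is reproduced with the factor $0.201(4+2+\frac14)/1.43<1$.

Schauder's theorem gives a solution, and Eq.~(\ref{smap}) shows that all $s_n>0$. For this solution
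\begin{equation}
\rho_0=2F_0/\Omega^2>0.59,\qquad\rho_1=1-\rho_0<0.41,\qquad0<\rho_n\le s_n\le0.17\quad(n\ge2).
\end{equation}
Only the central orbit encloses the axis, and $|w_n^0|\ge0.09$ for all $n$ and $\tau$.

\subsubsection{Linearized equations}

For even real sequences, define
\begin{equation}
A_\parallel[b]=\sum_nF'(s_n)(\nabla b)_n^2,\qquad A_\perp[b]=\sum_n\frac{F_n}{s_n}(\nabla b)_n^2.
\end{equation}
By Eq.~(\ref{DF}), $0.2|\nabla b|^2\le A_\perp[b]\le A_\parallel[b]\le4|b|^2$. In addition,
\begin{equation}
A_\perp[b]\le\Omega^2|b|^2,\qquad A_\parallel[\psi]>A_\perp[\psi]=\Omega^2|\psi|^2,\qquad A_\parallel[b]\le(\Omega^2-0.03)|b|^2\ \mbox{ if }b_0=b_1.\label{AA}
\end{equation}
The first relation follows from Eq.~(\ref{rho0}) and $(\nabla b)_n^2\le s_n(b_n^2/\rho_n+b_{n+1}^2/\rho_{n+1})$. The second follows from Eqs.~(\ref{rho0}) and (\ref{DF}). In the third, the two central bonds do not contribute, and the other bonds give at most $2[F'(0.55)+F'(0.17)]|b|^2\le1.40|b|^2$.

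For $0<k\le1$, consider reversible perturbations $v_n=v_{-n}$ with the norm
\begin{equation}
\|v\|_k^2=\|v'\|^2+|\nabla v^{(0)}|^2+k|v^{(0)}|^2,
\end{equation}
and the bounded quadratic form
\begin{equation}
Q[v]=\Omega^2\|v'\|^2-\langle\nabla v\cdot DF(\nabla w^0)\nabla v\rangle-k|v^{(0)}|^2.
\end{equation}
Here and below the scalar products include the sum over $n$. We show that the operator associated with $Q$ has an inverse bounded uniformly in $k$.

The components of $v$ along and across $\nabla w^0$ are, up to sign, the real and imaginary parts of $e^{-i\tau}v$. As a result, $Q$ splits into independent blocks,
\begin{align}
Q_0&=\Omega^2|v^{(1)}|^2-A_\parallel[v^{(1)}],\\
Q_j&=\Omega^2\big[(j-1)^2|b|^2+(j+1)^2|c|^2\big]-\tfrac12A_\parallel[b+c]-\tfrac12A_\perp[b-c]-k\delta_{j1}|b|^2,\qquad j\ge1,
\end{align}
where $b=v^{(1-j)}$ and $c=v^{(1+j)}$.

A bounded symmetric form is boundedly invertible if it is uniformly positive on a closed subspace and uniformly negative on a closed complement. To see this, pair $v_++v_-$ with $v_+-v_-$, which gives $Q[v_+]-Q[v_-]$. By Eq.~(\ref{AA}), each block has this property with constants independent of $k$ and $j$:
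\begin{itemize}
\item $Q_0$ is negative at $v^{(1)}=\psi$. It is at least $0.03|v^{(1)}|^2$ on the hyperplane $v_0^{(1)}=v_1^{(1)}$.
\item $Q_1\le-0.2|\nabla b|^2-k|b|^2$ for $c=0$, and $Q_1\ge4(\Omega^2-1)|c|^2$ for $b=0$.
\item $Q_2$ is negative at $(b,c)=(\psi,0)$. It is at least $8\Omega^2|c|^2+0.015|b+c|^2$ on the hyperplane $b_0+c_0=b_1+c_1$.
\item For $j\ge3$, $Q_j\ge(\Omega^2-1)[(j-1)^2|b|^2+(j+1)^2|c|^2]$.
\end{itemize}

\subsubsection{Continuation to nonzero stiffness}

Let $T(w)=w-r_0\hat w$. The function $w=w^0+v$ solves Eq.~(\ref{EqMo}), with the same $\Omega$, if for all $\varphi$ in the same space
\begin{equation}
Q(v,\varphi)=k\big\langle[T(w)-v^{(0)}]\cdot\varphi\big\rangle+\big\langle[F(\nabla w)-F(\nabla w^0)-DF(\nabla w^0)\nabla v]\cdot\nabla\varphi\big\rangle.\label{Weak}
\end{equation}
Here $Q(v,\varphi)$ is the bilinear form of $Q$. Symmetric test functions suffice because Eq.~(\ref{EqMo}) respects both symmetries. From Eq.~(\ref{Wirt}) and $\sup_nb_n^2\le2|b||\nabla b|$ one has
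\begin{equation}
\|v\|\le k^{-1/2}\|v\|_k,\qquad\sup_{n,\tau}|v_n|\le Ck^{-1/4}\|v\|_k,\qquad\sup_\tau|\nabla v|\le C\|v\|_k.\label{Emb}
\end{equation}

Regard the right-hand side of Eq.~(\ref{Weak}) as a functional of $\varphi$. At $v=0$ its norm is at most $k^{1/2}|\psi|$, because $|T(w_n^0)|\le\rho_n$. Consider the ball $\|v\|_k\le C_0k^{1/2}$, where $C_0$ is $2|\psi|$ times the uniform bound on the inverse of $Q$. In this ball $\|v\|\le C_0$ and $\sup|v_n|=O(k^{1/4})$, so $|w_n|\ge0.05$ for small $k$.

The second term in Eq.~(\ref{Weak}) has Lipschitz constant $O(k^{1/2})$ on the ball, since the second derivatives of $F$ are bounded. For the first term, note that $DT(r_0)h=\re h$ and $|DT(w_n)-DT(r_0)|\le C(\rho_n+|v_n|)$. For a variation $h$ of $v$ this gives
\begin{equation}
\|DT(w)h-h^{(0)}\|\le\|h'\|+C(|\psi|+\|v\|)\sup_{n,\tau}|h_n|=O(k^{-1/4})\|h\|_k.
\end{equation}
By Eq.~(\ref{Emb}), the Lipschitz constant of the first term is $k\cdot k^{-1/2}\cdot O(k^{-1/4})=O(k^{1/4})$.

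For small $k$, inversion of $Q$ turns Eq.~(\ref{Weak}) into a contraction of the ball into itself. Its fixed point is an exact localized solution, uniformly within $O(k^{1/4})$ of $w^0$. The winding numbers are those of $w^0$, so only the central particle rotates. Finally, $\Omega^2>1.43>k+0.8$. This proves (iii).

\section{Conclusions}
\label{Concl}

Exact rotobreathers were constructed in the chain of coupled elastic rotators, and the upper limit of their frequency was found. In dimensional units,
\begin{equation}
\Omega<\sqrt{\frac{k+4K}{M}}.
\end{equation}
For $K=0$ this is the single-rotator limit obtained in~\cite{SSD}. For $K>0$ it lies strictly above the optical band.

For stiff rods in regimes I and III the limit is sharp (Sec.~\ref{Stiff}). For the parameters $r_0=0.5$, $R_0=0.8$, $k=20$ used in~\cite{SSD}, the phonon spectrum ends at $\sqrt{20.8}\approx4.56$. In that chain, rotobreathers with $7,9,11,\dots$ rotating particles have frequencies above $\sqrt{23}\approx4.80$, which converge to $\sqrt{24}\approx4.90$. The rods in their cores are strongly stretched, with mean lengths of at least $0.6(kr_0+2R_0)$. These states are far from the single-site initial conditions of the earlier simulations.

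For soft rods, a rotobreather with one rotating particle exists above a gapless phonon spectrum (Sec.~\ref{Soft}). Hence rotation above the optical band does not always require many rotating particles, and a gap is not necessary for rotobreathers.

Several questions remain open. Stability of the solutions was not studied. The thresholds $k_0$ and $m_0$ for a general geometry, and the range of $k$ in statement (iii), were not evaluated. It is not known whether a single-site rotobreather can lie above the optical band when the rods are stiff. Finally, Eq.~(\ref{Ceil}) concerns the fundamental frequency. For an orbit that closes only after several turns, it bounds the rotation frequency divided by the number of turns.

\end{document}
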